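# On the asymptotic Plateau problem in Cartan–Hadamard manifolds of unbounded curvature.

Claude

*Autonomous unpublished manuscript*

**Abstract:** Smith solved Labourie's asymptotic Plateau problem for hypersurfaces of constant special lagrangian curvature in Cartan–Hadamard manifolds of pinched curvature. We remove the pinching. When the sectional curvature is merely at most $-1$, we prove that existence holds if and only if the manifold is convex at infinity. When it is also at least $-G(r)^2$, for a non-decreasing function $G$ of subexponential growth with $\int^\infty dr/G=\infty$, we prove existence, non-existence, uniqueness and dynamical stability. For every $G$ for which this integral converges, we construct a manifold in which uniqueness fails.

## 1 - Introduction.

**1.1 - The asymptotic Plateau problem.** Throughout this paper, $d\geqslant2$, and $X$ is a $(d+1)$-dimensional Cartan–Hadamard manifold whose sectional curvature is at most $-1$. No lower bound is assumed unless one is stated. We write $SX$ for its unit sphere bundle and $\overline X:=X\cup\partial_\infty X$ for its compactification. For $\xi\in SX$, we write $\gamma_\xi$ for the geodesic with initial velocity $\xi$, and $\mathrm{Hor}(\xi):=\gamma_\xi(+\infty)$.

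An immersed hypersurface $(Y,e)$, with outward unit normal $\hat e:Y\to SX$, is **infinitesimally strictly convex** (ISC) if its shape operator is positive definite. It is **quasicomplete** if the metric $\mathrm I+\mathrm{III}$ induced by its **Gauss lift** $\hat e$ is complete. The **special lagrangian curvature** $R=R(A)$ of a shape operator $A$ with eigenvalues $\lambda_i>0$ is the positive solution of

$$\sum_{i=1}^d\arctan(\tau R/\lambda_i)=\frac\pi2,\qquad\tau:=\tan(\pi/2d).\tag{1.1}$$

This agrees with the definition of [17], and gives $R=\sqrt{\lambda_1\lambda_2}$ when $d=2$. For $0<k<1$, a **$k$-hypersurface** is a quasicomplete ISC hypersurface on which $R=k$.

An **asymptotic Plateau problem** $(Y,\phi)$ consists of a connected topological manifold $Y$ and a local homeomorphism $\phi:Y\to\partial_\infty X$. A $k$-hypersurface $(Y,e)$ **solves** it if $\mathrm{Hor}\circ\hat e=\phi$. The problem has **finite type** $m$ if $\phi$ is a covering of the complement of $m$ points. We call it **exceptional** if it has finite type $0$, $1$ or $2$.

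Labourie introduced this problem in [9], after the work [13] of Rosenberg–Spruck in hyperbolic space, and solved it in many cases in $3$-manifolds of bounded geometry. The most general result we know of is Theorem 1.2.2 of Smith's paper [17]: if the curvature of $X$ lies between $-K$ and $-1$, then exceptional problems have no solution, and all others have exactly one. His proof uses the lower bound both for its barriers and for its maximum principle. We first identify the exact hypothesis that existence requires.

We say that $X$ is **convex at infinity** if every ideal point has arbitrarily small open neighbourhoods $U$ in $\overline X$ for which $X\setminus U$ is convex. This is Kasue's condition (R), discussed in [6]. It holds in the pinched case by the work [2] of Anderson, and fails in the examples of Ancona [1] and Borbély [5].

**Theorem 1.1.1, Existence**

*Let $0<k<1$. Every non-exceptional asymptotic Plateau problem in $\partial_\infty X$ is solved by some $k$-hypersurface if and only if $X$ is convex at infinity.*

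This follows from a criterion for a single problem, valid in every $X$. It is stated in terms of developed Cartan–Hadamard ends, which are immersed versions of the exterior of a convex set (see Section 2.1).

**Theorem 1.1.2, Solvability**

*For a non-exceptional problem $(Y,\phi)$, the following are equivalent.*

*(1) It is solved by a $k$-hypersurface for every $k\in]0,1[$.*

*(2) It is solved by a $k$-hypersurface for some $k\in]0,1[$.*

*(3) It is the ideal boundary of a developed Cartan–Hadamard end.*

*(4) It is covered by open subsets, each of which is the ideal boundary of such an end.*

**Remark 1.1.1.** The proofs of both theorems are completed in Section 4.3.

**1.2 - The threshold for uniqueness.** Uniqueness requires more than existence does. Fix $o\in X$, and let $r$ be the distance to $o$. The letter $G$ will always denote a non-decreasing function from $[0,\infty[$ to $[1,\infty[$. We consider the bound

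$$-G(r)^2\leqslant\mathrm{sec}\leqslant-1.\tag{1.2}$$

We say that $X$ has **moderate curvature growth** if (1.2) holds for some $G$ such that

$$\int_0^\infty\frac{dr}{\tilde G(r)}=\infty,\qquad\text{where}\quad\tilde G(r):=\int_0^\infty e^{-s}G(r+s)\,ds.\tag{1.3}$$

This is the case, for example, when the curvature is at least $-Cr^2\log^2r$ outside a compact set.

**Theorem 1.2.1, Existence, non-existence and uniqueness**

*Suppose that $X$ has moderate curvature growth, and let $0<k<1$. No exceptional problem is solved by a $k$-hypersurface. Every other problem is solved by exactly one.*

**Theorem 1.2.2, Sharpness**

*The following hold for every $d\geqslant2$.*

*(1) If $\int_0^\infty dr/G<\infty$, then there exist a manifold $X$, convex at infinity and satisfying (1.2), and a non-exceptional problem in $\partial_\infty X$ which is solved, for each $k\in]0,1[$, by a continuum of distinct, complete, embedded $k$-hypersurfaces.*

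*(2) There exists a manifold $X$ in which a problem of finite type $1$ has solutions for each $k\in]0,1[$.*

*(3) There exist $G$ with $\int_0^\infty dr/G=\infty$ and a manifold $X$ satisfying (1.2) which is not convex at infinity.*

Suppose that $G(r)=O(e^{\lambda r})$ for some $\lambda<1$, and let $N\geqslant\lambda/(1-\lambda)$ be positive. Splitting the integral at $s=Nr$ gives $G(r)\leqslant\tilde G(r)\leqslant G((N+1)r)+O(1)$. We therefore obtain the exact threshold.

**Corollary 1.2.3**

*Suppose that $G(r)=O(e^{\lambda r})$ for some $\lambda<1$. The conclusion of Theorem 1.2.1 holds in every $X$ satisfying (1.2) if and only if $\int_0^\infty dr/G=\infty$.*

By Theorems 1.1.1 and 1.2.2(3), this becomes false if the growth hypothesis is dropped.

The dynamical stability theorem of [17] also extends. A **tube** is a connected covering $\hat e:Y\to S\Gamma$ of the unit normal bundle of a complete geodesic $\Gamma$. Let $\overline{\mathcal S}_k(X)$ be the space of pointed tubes and pointed Gauss lifts of $k$-hypersurfaces, up to reparametrisation, with the Cheeger–Gromov topology. Its leaves are obtained by moving the base point.

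**Theorem 1.2.4, Dynamical stability**

*Suppose that $X$ and $X'$ have moderate curvature growth, let $0<k,k'<1$, and let $\iota:\partial_\infty X\to\partial_\infty X'$ be a homeomorphism. For each $(Y,\hat e,y)\in\overline{\mathcal S}_k(X)$ there is a unique $\hat e'$ with $(Y,\hat e',y)\in\overline{\mathcal S}_{k'}(X')$ and $\mathrm{Hor}\circ\hat e'=\iota\circ\mathrm{Hor}\circ\hat e$. The resulting map $\Psi:\overline{\mathcal S}_k(X)\to\overline{\mathcal S}_{k'}(X')$ is a homeomorphism, taking leaves to leaves and tubes to tubes.*

**Remark 1.2.1.** We prove Theorem 1.2.1 in Sections 3.4 and 4.3, Theorem 1.2.4 in Section 4.4, and Theorem 1.2.2 in Chapter 5.

**1.3 - Summary and open problems.**

**Chapter 2:** We attach to each problem a manifold, its envelope, in which all of its ends embed. The construction is inspired by that of Kulkarni–Pinkall [7], and turns questions about immersions into questions about convex functions on one manifold.

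**Chapter 3:** We prove a comparison principle. Omori's maximum principle [10], used in [17], is replaced by an iteration related to Anderson's construction [2] of convex sets. The condition $\int dr/G=\infty$ is familiar from the theory of the Omori–Yau principle (see [11]).

**Chapter 4:** We prove existence and stability. The analytic input consists of Smith's solution [16] of the compact Plateau problem and the compactness theorem of Labourie [8] and Smith [15].

**Chapter 5:** We construct the examples.

We note one byproduct and two open problems.

(1) In Remark D.2 of [17], Smith asks whether the union of the ends of the solutions, as $k$ tends to $0$, is a maximal end. Corollary 4.3.1 shows that it is.

(2) We do not know whether (1.3) is necessary for those irregular functions $G$ which satisfy $\int dr/G=\infty$ but not the growth hypothesis of Corollary 1.2.3.

(3) We do not treat surfaces of constant intrinsic curvature, for which a similar theorem is conjectured in [17].

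## 2 - Envelopes and Cartan–Hadamard ends.

**2.1 - Height functions.** We will use two standard consequences of the upper curvature bound (see [3]). Let $z\in\partial_\infty X$.

(V1) If both end-points of a geodesic segment, ray or line tend to $z$, then so does the whole geodesic.

(V2) The angular diameter of a compact subset of $\overline X\setminus\{z\}$, seen from $x$, tends to $0$ as $x$ tends to $z$.

A **domain** over $X$ is a $(d+1)$-dimensional riemannian manifold $(M,g)$ with a local isometry $\psi:M\to X$. Let $\delta_M(p)$ be the supremum of the radii of compact closed balls about $p$. The open ball of this radius is mapped by $\psi$ isometrically onto a ball of $X$. We call a subset of $M$ **complete** if every path of finite length in it has a limit in it.

**Definition 2.1.1**

*A **height function** on $M$ is a continuous function $h:M\to[0,\infty[$, convex along geodesics, such that $h\leqslant\delta_M$, and such that $h$ is $C^1$ with $\|\nabla h\|=1$ on $E_h:=\{h>0\}$.*

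The inequality $h\leqslant\delta_M$ says that $\{h\geqslant t\}$ is complete for all $t>0$. Convexity need only be checked on $E_h$. Like every $C^1$ solution of the eikonal equation, $h$ is $C^{1,1}_{\rm loc}$ on $E_h$. The pairs $(E_h,\psi)$ are thus the **developed Cartan–Hadamard ends** of [17]. We call them **ends**, and allow them to be disconnected. The following facts are established in Sections 2.4 to 2.7 of [17] using only the upper curvature bound.

(E1) The gradient lines of $h$, called **vertical lines**, are geodesics parametrised by $h\in]0,\infty[$. Moreover, $h=\delta_{E_h}$ on $E_h$.

(E2) $\mathrm{Hess}(h)\geqslant\tanh(h)(g-dh^2)$ in the weak sense. Thus vertical projection onto the level $\{h=s\}$ multiplies lengths at height $t\geqslant s$ by at most $\cosh(s)/\cosh(t)$.

(E3) A geodesic starting in $E_h$ with $dh(\dot\gamma(0))\geqslant0$ exists for all positive time, and $h$ is unbounded along it. Every ray along which $h$ is unbounded is asymptotic to a unique vertical line, which depends continuously on the ray. The space $\partial_\infty E_h$ of vertical lines, called the **ideal boundary**, is homeomorphic to each level, and $\psi$ induces a local homeomorphism $\partial_\infty E_h\to\partial_\infty X$.

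Now let $(Y,\hat e)$ be a tube or the Gauss lift of an ISC hypersurface, and let $e$ be its projection to $X$. The map $(y,t)\mapsto\gamma_{\hat e(y)}(t)$ makes $Y\times]0,\infty[$ into a domain. Tangent vectors of $Y$ correspond to Jacobi fields with $\langle J,J'\rangle(0)\geqslant0$, and such fields, if non-trivial, do not vanish in positive time. Compactness then gives the following.

(J) The metric of the level at height $t>0$ is uniformly equivalent to the metric induced by $\hat e$ wherever $e$ lies in a given bounded subset of $X$. The constants depend only on $t$ and on this subset.

Since paths of finite length are bounded, the levels are complete if and only if $\hat e$ is. In this case $t$ is a height function, and we call this domain the **end of** $(Y,\hat e)$. Its ideal boundary is $(Y,\mathrm{Hor}\circ\hat e)$.

**Lemma 2.1.2**

*A locally uniform limit $h$ of height functions $h_m$ is a height function, and $\nabla h_m\to\nabla h$ locally uniformly on $E_h$.*

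**Proof:** The limit is convex, $1$-Lipschitz and at most $\delta_M$. Through each point of $E_h$ there passes a limit of vertical lines, along which $h$ has slope $1$. The tangent vector of this geodesic is therefore the only subgradient of $h$ at that point. Finally, differentiable convex functions are $C^1$, and their gradients converge whenever they do. $\square$

**Lemma 2.1.3**

*Let $C$ be a non-empty, closed, locally convex subset of a connected domain $M$. Suppose that the closure of $M\setminus C$ is complete, and that no non-trivial geodesic segment with end-points in $C$ has its interior in $M\setminus C$. Then $\mathrm{dist}(\cdot,C)$ is a height function.*

**Proof:** Let $N$ be the set of outward unit normals of $C$, and let $\hat E:=N\times]0,\infty[$. By hypothesis, $F(\nu,t):=\mathrm{Exp}(t\nu)$ is defined on $\hat E$ and takes values in $M\setminus C$. Locally in $\nu$, $\psi\circ F$ is the normal exponential map of a compact convex subset of $X$. Hence $F$ is a local homeomorphism. For the pulled-back metric, $t$ is convex and $C^1$ with unit gradient, and the foot-point map $\hat E\to\partial C$ does not increase length. A path of finite length in $\{t\geqslant\epsilon\}$ thus has convergent foot-points, and so stays in a compact set. It follows that $\{t\geqslant\epsilon\}$ is complete.

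Let $p\in M\setminus C$. By completeness, there is a shortest geodesic $c$ from $p$ to $C$. It is normal to $C$, so $F$ is onto. Let $(\nu_0,t_0)$ be any preimage of $p$. Since $t\geqslant\mathrm{dist}(F,C)$, the geodesic $c$, without its last point, lifts to $\hat E$ starting from $(\nu_0,t_0)$. The lift has no limit in $\hat E$, so $t$ tends to $0$ along it. Hence $t_0=\mathrm{dist}(p,C)$, the lift is vertical, and $\nu_0$ is determined by $c$. Thus $F$ is an isometry carrying $t$ to $\mathrm{dist}(\cdot,C)$. $\square$

**2.2 - The envelope.** For $\xi\in S_xX$, let

$$D(\xi):=\{\mathrm{Hor}(\nu)\ |\ \nu\in S_xX,\ \langle\nu,\xi\rangle\geqslant0\}.\tag{2.1}$$

By (V2), $D(\nabla r(x))$ shrinks to $z$ as $x\to z\in\partial_\infty X$. Likewise, since the angles of a triangle sum to at most $\pi$, the sets $D(\dot\gamma_\xi(t))$ decrease to $\mathrm{Hor}(\xi)$ as $t\to\infty$.

Let $(Y,\phi)$ be an asymptotic Plateau problem. By a section we mean a continuous right inverse of $\phi$ over a subset of $\partial_\infty X$. Two sections over a connected set agree everywhere or nowhere, and a section over a compact set extends to a neighbourhood.

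A **hemisphere** is a pair $(\xi,\alpha)$, where $\alpha$ is a section over $D(\xi)$. We declare two hemispheres equivalent if they have the same base point in $X$ and their sections agree somewhere. Since $d\geqslant2$, any two closed hemispheres of $\mathbb S^d$ have connected intersection, and any three have a common point. The relation is therefore transitive.

We call the set $W$ of classes $[\xi,\alpha]$ the **envelope** of $(Y,\phi)$. We set $\overline W:=W\sqcup Y$, and we let $\psi:\overline W\to\overline X$ be the base point map on $W$ and $\phi$ on $Y$.

**Lemma 2.2.1**

*$\overline W$ is naturally a connected Hausdorff manifold with boundary $Y$, and $\psi$ is a local homeomorphism. In particular, $W$ is a domain over $X$. Moreover:*

*(1) for every hemisphere $(\xi,\alpha)$, the ray $t\mapsto[\dot\gamma_\xi(t),\alpha]$ converges to $\alpha(\mathrm{Hor}(\xi))$;*

*(2) if $\phi$ is injective, then so is $\psi$;*

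*(3) $\psi(W)$ misses every complete geodesic with both end-points outside $\phi(Y)$; and*

*(4) unless $(Y,\phi)$ has finite type $0$ or $1$, $\delta_W$ is finite and has infimum $0$.*

**Proof:** We define two kinds of local right inverses of $\psi$. Given a hemisphere $(\xi,\alpha)$, extend $\xi$ to a continuous unit vector field, extend $\alpha$ to a neighbourhood of $D(\xi)$, and set $s(x):=[\xi(x),\alpha]$ near the base point. Given a section $\alpha$ near $z\in\partial_\infty X$, define $s$ near $z$ in $\overline X$ by $s(x):=[\nabla r(x),\alpha]$ on $X$, and by $s:=\alpha$ on $\partial_\infty X$.

The coincidence set of two such maps is open and closed in their common domain. Indeed, for $x_0\in X$, the two sections agree everywhere or nowhere on some neighbourhood of $D(\xi(x_0))\cap D(\xi'(x_0))$, and this neighbourhood contains the non-empty set $D(\xi(x))\cap D(\xi'(x))$ for all $x$ near $x_0$. At an ideal point $z$ the same reasoning applies, as $D(\nabla r(x))$ shrinks to $z$. These maps are thus the charts of a Hausdorff manifold with boundary.

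The ray in (1) eventually equals $s\circ\gamma_\xi$ for a chart $s$ of the second kind. This proves (1) and, as $Y$ is connected, the connectedness of $\overline W$. Assertion (2) is immediate. Assertion (3) holds because a closed hemisphere contains one of any two opposite directions.

If the conclusion of (4) fails, then $W$ is complete, so that $\psi:W\to X$ is a covering, and hence a bijection. A local homeomorphism of a Hausdorff space which is injective on a dense open set is injective. Thus $\phi$ is injective and, by (3), omits at most one point. $\square$

**2.3 - Ends in the envelope.** We call a height function $h$ on $W$ **admissible** if each of its vertical lines converges in $\overline W$ to a point of $Y$. We denote the set of these limits by $\Omega_h$.

**Lemma 2.3.1**

*Let $h$ be admissible.*

*(1) Every ray along which $h$ is unbounded converges to a point of $\Omega_h$, and $\Omega_h$ is the set of points of $Y$ at which $h$ tends to infinity.*

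*(2) If vertical lines $\gamma_n$ converge to a vertical line $\gamma$, and if $t_n\to\infty$, then $\gamma_n(t_n)\to\gamma(\infty)$.*

*(3) $\Omega_h$ is open, and $\gamma\mapsto\gamma(\infty)$ is a homeomorphism from $\partial_\infty E_h$ onto $\Omega_h$.*

*In particular, every height function lying below $h$ is admissible.*

**Proof:** Let $\gamma$ be a vertical line with limit $y$, and let $s:U\to\overline W$ be a chart about $y$. Consider the union of the closed rays of $\overline X$ leaving $\psi\gamma(t)$ at an angle of at most $\pi/2$ to $\psi\gamma$. This is a neighbourhood of $\phi(y)$, and by (V2) it lies in $U$ for large $t$. By (E3), convexity and uniqueness of lifts, $h\circ s\geqslant t$ at its finite points. Thus $h$ tends to infinity at $y$.

The set $s(U)$ contains balls about $\gamma(t)$ whose radii tend to infinity. A ray therefore converges to $y$ if and only if it is asymptotic to $\gamma$. Together with (E3), this proves (1) and the injectivity in (3).

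Finally, fix $t$ with $\gamma([t,\infty])\subseteq s(U)$. For large $n$ we have $\gamma_n(t)\in s(U)$ and $\psi\gamma_n([t,\infty])\subseteq U$, so that $\gamma_n=s\psi\gamma_n$ on $[t,\infty[$. This proves (2) and the continuity in (3). The map in (3) is open because it commutes with local homeomorphisms into $\partial_\infty X$. $\square$

**Lemma 2.3.2**

*Let $E$ be an end with height function $h$, and let $\beta:\partial_\infty E\to Y$ be a continuous injection commuting with the projections to $\partial_\infty X$. There is an injective local isometry $j:E\to W$, commuting with the projections to $X$, which sends each vertical line $\gamma$ to a ray converging to $\beta(\gamma)$. The extension by zero of $h\circ j^{-1}$ is an admissible height function.*

**Proof:** For $p\in E$, let $\xi_p\in SX$ be the image of $\nabla h(p)$. By (E3), each unit vector $v$ at $p$ with $dh(v)\geqslant0$ determines a point of $\partial_\infty E$. Composing with $\beta$, we obtain a section $\alpha_p$ over $D(\xi_p)$. Set $j(p):=[\xi_p,\alpha_p]$.

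For $p'$ near $p$, the section $\alpha_{p'}$ agrees with the extension of $\alpha_p$ at $\mathrm{Hor}(\xi_{p'})$, and hence everywhere. Thus $j$ is continuous, and so is a local isometry. Its behaviour on vertical lines follows from Lemma 2.2.1(1).

Suppose that $j(p)=j(p')$. Since $\beta$ is injective, there are asymptotic rays $c$ and $c'$, leaving $p$ and $p'$, which have the same image in $X$ and along which $h$ is unbounded. The projection to $X$ is injective on the ball of radius $h(c(t))$ about $c(t)$. Hence $c(t)=c'(t)$ for large $t$, and so $p=p'$.

Finally, $h\leqslant\delta_W\circ j$, and $j(E)$ contains the open ball of radius $h(p)$ about $j(p)$. The extension by zero is therefore continuous, and is a height function. $\square$

When $e$ solves $(Y,\phi)$, we denote by $h_e$ the admissible height function given by its end. It satisfies $\Omega_{h_e}=Y$. It also determines $e$, since $e(y)$ is the initial point of the image of the vertical line converging to $y$.

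**2.4 - The maximal end.**

**Theorem 2.4.1**

*Suppose that $(Y,\phi)$ does not have finite type $0$ or $1$. The supremum $H$ of all admissible height functions $h$ on $W$ is an admissible height function, and $\Omega_H=\bigcup_h\Omega_h$.*

**Proof:** By Lemma 2.2.1(4), $H\leqslant\delta_W$ is finite and has infimum $0$. It is convex and $1$-Lipschitz. For $\epsilon>0$, the set $\{H\leqslant\epsilon\}$ thus satisfies the hypotheses of Lemma 2.1.3, and the distance $h_\epsilon$ to this set is a height function.

Let $\gamma$ be a vertical line of $h_\epsilon$. Since $H(\gamma(1))>\epsilon\geqslant H(\gamma(0))$, some admissible $h$ satisfies $h(\gamma(1))>h(\gamma(0))$. By convexity, $h$ is unbounded along $\gamma$, which therefore converges to a point of $\Omega_h$. Hence $h_\epsilon$ is admissible, and $H-\epsilon\leqslant h_\epsilon\leqslant H$.

By Lemma 2.1.2, $H$ is a height function. The argument just given, with the times $1$ and $2$, shows that each of its vertical lines converges to a point of some $\Omega_h$. The reverse inclusion follows from Lemma 2.3.1(1). $\square$

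## 3 - Special lagrangian curvature, comparison and uniqueness.

**3.1 - The curvature of levels.** The function $R$ is smooth, concave, $1$-homogeneous and increasing in each eigenvalue, and $R(\mathrm{Id})=1$ (see Lemma 3.1.2 of [17]). The first assertion below is due to Smith (see [14] and Theorem 3.2.1 of [17]).

**Lemma 3.1.1**

*In the end of a $k$-hypersurface, the level at height $t$ satisfies $R\geqslant\tanh(t+\operatorname{arctanh}k)$. In the end of a tube, every level satisfies $R\geqslant1$.*

**Proof:** Let $\vartheta_i:=\arctan(\tau R/\lambda_i)$. Differentiating (1.1) shows that the derivatives $R_i:=\partial R/\partial\lambda_i$ are proportional to $\sin^2\vartheta_i$. The $\vartheta_i$ sum to $\pi/2$, and $\sin^2a+\sin^2b=1-\cos(a+b)\cos(a-b)$. Averaging two of them therefore does not increase $\sum\sin^2\vartheta_i$, so that this sum is at least $d\sin^2(\pi/2d)$. Hence $\tau^2\sum\cos^2\vartheta_i\leqslant\sum\sin^2\vartheta_i$, that is, $\sum R_i\lambda_i^2\leqslant R^2\sum R_i$.

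Along a vertical line, $\dot A\geqslant\mathrm{Id}-A^2$, and so $\dot R\geqslant(1-R^2)\sum R_i$. By concavity and homogeneity, $\sum R_i\geqslant1$. The first assertion follows.

For a tube, Riccati comparison bounds the principal curvatures below by $\mu,\mu^{-1},\dots,\mu^{-1}$, where $\mu:=\tanh t$. By (1.1), it suffices to show that $(d-1)\arctan(\mu\tau)\leqslant\arctan(\mu/\tau)$. Equality holds at $\mu=1$. The ratio of the right side to the left is non-increasing in $\mu$, since $\tau\leqslant1$ and $s\mapsto\log\arctan e^s$ is concave. $\square$

**3.2 - A growth lemma.** For a smooth function $F$ with $dF\neq0$, let $A_F:=\|dF\|^{-1}\mathrm{Hess}(F)|_{\ker dF}$ be the shape operator of its levels. In the spirit of [18], we say that a closed subset $C$ of a domain has **curvature at most $k$** at $q\in C$ if there is no such $F$ whose restriction to $C$ has a local maximum at $q$, and for which $A_F(q)>0$ and $R(A_F(q))>k$. Upon subtracting a small multiple of $\mathrm{dist}(q,\cdot)^2$, we see that it suffices to consider strict maxima.

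**Lemma 3.2.1**

*(1) If $h$ is a height function on $M$ and $E_h$ is the end of a $k$-hypersurface, then $\{h=0\}$ has curvature at most $k$ everywhere.*

*(2) For all $k>0$, the closed convex hull $\mathrm{Conv}(S)$ of a compact set $S\subseteq X$ has curvature at most $k$ away from $S$.*

*(3) If each of a decreasing sequence of closed sets has curvature at most $k$ everywhere, then so does their intersection.*

**Proof:** In each case, let $C$ be the set in question, and suppose that $F$ violates the definition at $q$, with a strict maximum.

(1) As $dF(q)\neq0$, the point $q$ lies in $\partial C$. It is the initial point of a vertical line, obtained as a limit of the vertical lines through nearby points of $E_h$. The initial points of neighbouring vertical lines form a piece of the $k$-hypersurface which passes through $q$ and lies in $C$. At $q$, we thus have $\nabla F=\mu\nu$ and $\mathrm{Hess}(F)\leqslant\mu\,\mathrm{II}$ on $\nu^\perp$, where $\nu$ is the outward normal. Hence $\mu>0$ and $R(A_F)\leqslant k$, a contradiction.

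(2) Replacing $F$ by $e^{\lambda F}$, we may suppose it strictly convex on a small closed ball $B$ about $q$ disjoint from $S$. Choose $b<F(q)$ with $F<b$ on $C\cap\partial B$, and remove $B\cap\{F>b\}$ from $C$. What remains is closed and contains $S$. It is convex, because $F$ has no interior local maximum along a geodesic in $B$. This contradicts the minimality of $C$.

(3) Points maximising $F$ over the intersections of the given sets with a small closed ball about $q$ converge to $q$, and the conditions on $A_F$ are open. $\square$

**Lemma 3.2.2**

*Given $0<k<k'$ and $0<a\leqslant1$, there is $c>0$ with the following property. Let $h$ be a height function, smooth on $E_h$, whose levels at heights at least $a$ satisfy $R\geqslant k'$. Let $C$ be closed, and let $p\in C$ satisfy $h(p)\geqslant2a$. Suppose that, in $\overline B_a(p)$, the set $C$ has curvature at most $k$ and $\mathrm{sec}\geqslant-\kappa^2$, where $\kappa\geqslant1$. Then there is $p'\in C$ such that*

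$$\mathrm{dist}(p,p')=a\quad\text{and}\quad h(p')\geqslant h(p)+c/\kappa.\tag{3.1}$$

**Proof:** The ball is compact, since $a<h(p)$. On it, let $F:=h-(\eta/\kappa)\,\mathrm{dist}(p,\cdot)^2$, where $\eta>0$ is small. By hessian comparison,

$$\|dF-dh\|\leqslant2\eta\quad\text{and}\quad\mathrm{Hess}(F)\geqslant\mathrm{Hess}(h)-4\eta g.$$

Let $v\in\ker dF$, and let $v'$ be its orthogonal projection onto $\ker dh$. Then $\|v'\|^2\geqslant(1-4\eta^2)\|v\|^2$ and $\mathrm{Hess}(h)(v,v)=\mathrm{Hess}(h)(v',v')$. By the minimax principle, the ordered eigenvalues satisfy

$$\lambda_i(A_F)\geqslant\frac{(1-4\eta^2)\lambda_i(A_h)-4\eta}{1+2\eta}.$$

By (E2), $\lambda_i(A_h)\geqslant\tanh a$. For small $\eta$, depending only on $k$, $k'$ and $a$, the right side thus exceeds $(k/k')\lambda_i(A_h)$, so that $R(A_F)>k$ throughout the ball. The maximum of $F$ over $C\cap\overline B_a(p)$ is therefore attained on the boundary sphere, and we take $c:=\eta a^2$. $\square$

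**3.3 - Convexity at infinity.** The next result slightly extends the criteria of [2], [12] and [6] for manifolds of curvature at most $-1$. From now on, $\lesssim$ denotes inequality up to a constant factor.

**Lemma 3.3.1**

*If (1.2) holds and $\tilde G$ is finite, then $X$ is convex at infinity.*

**Proof:** Let $S$ be compact, and let $p_0\in\mathrm{Conv}(S)$ satisfy $r(p_0)\geqslant2$. Apply Lemma 3.2.2 with $h=r$, $a=k'=1$ and $k=1/2$. As long as $\mathrm{dist}(p_n,S)>1$, we obtain $p_{n+1}\in\mathrm{Conv}(S)$ at unit distance from $p_n$ such that the radii $r_n:=r(p_n)$ satisfy $r_{n+1}-r_n\geqslant c/G(r_n+1)$. Since $\mathrm{Conv}(S)$ is compact, the process stops.

A unit segment leaving $p_n$ subtends at $o$ an angle $\lesssim e^{-r_n}$. Summing over the steps taken,

$$\sum e^{-r_n}\lesssim\sum e^{-r_n}G(r_n+1)(r_{n+1}-r_n)\lesssim\int_{r_0}^\infty e^{-s}G(s+1)\,ds=:\epsilon(r_0).$$

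There is thus $q\in S$ with $r(q)\geqslant r_0-1$ and $\angle_o(p_0,q)\lesssim\epsilon(r_0)$. The constants are independent of $S$, and $\epsilon(r_0)\to0$ as $r_0\to\infty$.

Now let $U$ be a truncated cone with vertex $o$ about an ideal point $z$. The hulls of all compact subsets of $X\setminus U$ miss one and the same smaller truncated cone about $z$. So therefore does $\mathrm{Conv}(X\setminus U)$. $\square$

**3.4 - Comparison and uniqueness.**

**Theorem 3.4.1, Comparison**

*Suppose that $X$ has moderate curvature growth, and let $0<k<1$. Let $(Y,\phi)$ be any asymptotic Plateau problem, and let $C\subseteq W$ be closed in $\overline W$ and have curvature at most $k$ everywhere. Let $h$ be an admissible height function such that $E_h$ is the end of a $k$-hypersurface or of a tube. Then $h$ vanishes on $C$.*

**Proof:** Suppose that $h(p_0)>0$ for some $p_0\in C$, and let $a:=\min(1,h(p_0)/2)$. Lemmas 3.1.1 and 3.2.2 yield a sequence $(p_n)$ in $C$, with steps of length $a$, along which $h_n:=h(p_n)$ increases. Let $q_n$ be the vertical projection of $p_n$ onto $\{h=a\}$. By (E2), $q_n$ is joined to $q_{n+1}$ in this level by a path of length at most $9e^{-h_n}$. Define

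$$\sigma_n:=9\sum_{j<n}e^{-h_j}\quad\text{and}\quad r_n:=r(\psi(q_0))+1+\sigma_n+h_n.$$

Then $r\circ\psi\leqslant r_n$ on $\overline B_a(p_n)$, and we may use $\kappa=G(r_n)$ at the $n$-th step. Writing $\Delta$ for forward differences, we have $\Delta h_n\geqslant c/G(r_n)$, and so

$$\Delta\sigma_n\lesssim G(r_n)e^{-h_n}\Delta h_n,\qquad0<\Delta h_n\leqslant\Delta r_n\leqslant10.\tag{3.2}$$

We claim that $(\sigma_n)$ is bounded. Otherwise, by (3.2),

$$e^{-\sigma_n}\leqslant\sum_{j\geqslant n}e^{-\sigma_j}\Delta\sigma_j\lesssim\sum_{j\geqslant n}e^{-r_j}G(r_j)\Delta r_j\lesssim\int_{r_n}^\infty e^{-s}G(s)\,ds=e^{-r_n}\tilde G(r_n).$$

Thus $1\lesssim\tilde G(r_n)e^{-h_n}$. Since $G\leqslant\tilde G$, a second use of (3.2) gives

$$\Delta r_n=\Delta h_n+\Delta\sigma_n\lesssim\tilde G(r_n)e^{-h_n}\Delta h_n.$$

As $\tilde G$ is non-decreasing and $r_n\to\infty$, it follows that

$$\int_{r_0}^\infty\frac{dr}{\tilde G(r)}\leqslant\sum_n\frac{\Delta r_n}{\tilde G(r_n)}\lesssim\sum_ne^{-h_n}\Delta h_n<\infty.$$

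This contradicts (1.3), and proves the claim.

Consequently $h_n\to\infty$ and, the level being complete, $(q_n)$ converges. By Lemma 2.3.1(2), $(p_n)$ converges to a point of $Y$. This is impossible, since $C$ is closed in $\overline W$. $\square$

**Corollary 3.4.2**

*Suppose that $X$ has moderate curvature growth, and let $e$ be a $k$-hypersurface solving $(Y,\phi)$. Then $h\leqslant h_e$ for every $h$ as in Theorem 3.4.1. Moreover, $e$ is the only solution, and $(Y,\phi)$ is not exceptional.*

**Proof:** By Lemmas 2.3.1(1) and 3.2.1(1), the theorem applies to $C=\{h_e=0\}$. Thus $E_h\subseteq E_{h_e}$ and, by (E1), $h\leqslant h_e$. Two solutions therefore have the same height function, and coincide.

Suppose that $(Y,\phi)$ is exceptional. Let $\Gamma$ be a complete geodesic whose end-points include all the points omitted by $\phi$. The horizon map sends $S\Gamma$ homeomorphically onto the complement of these end-points. The preimage of this complement under $\phi$ is thus the ideal boundary of the end of a tube. The corresponding height function $h$ equals $\mathrm{dist}(\psi,\Gamma)$ on $E_h$.

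In types $0$ and $1$, we have $W=X$, and $\Gamma$ may be taken arbitrarily far from $o$. This contradicts $h(o)\leqslant h_e(o)$. In type $2$, Lemma 2.2.1(3) gives $h\leqslant h_e\leqslant\delta_W\leqslant h$ on $E_h$. The two functions then have the same vertical lines, so that $e(Y)\subseteq\Gamma$, and $e$ is not an immersion. $\square$

## 4 - Compactness and existence.

**4.1 - The compact Plateau problem and compactness.** We quote two results, neither of which requires a lower curvature bound. The first is proven in [16], and we follow its formulation in Section 4.3 of [17]. The boundary of an immersed hypersurface is **generic** if no two of its points have the same tangent space in $X$.

**Theorem 4.1.1, Smith**

*Let $0<k<1$, and let $\Sigma$ be a compact, connected, ISC immersed hypersurface in $X$ with $R>k$ and with non-empty, generic boundary. There is a compact $(d+1)$-manifold with corners $Q$, with a local isometry into $X$, such that:*

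*(1) $\partial Q$ consists of $\Sigma$ and an ISC hypersurface $Z$ with $R=k$, meeting transversally along their common boundary;*

*(2) $Q$ lies on the inner side of $\Sigma$ and on the outer side of $Z$; and*

*(3) $Q$ is foliated by the geodesics normal to $Z$, and distance to $Z$ along them is a convex function.*

The second is proven in [8] for $d=2$, and in [15] in general. We use the form given in Theorems 4.1.1 and 4.1.2 and Remark 4.1.1 of [17].

**Theorem 4.1.2, Labourie, Smith**

*Let $(Y_m,\hat e_m,y_m)$ be pointed tubes or pointed Gauss lifts of ISC hypersurfaces with $R=k$. Suppose that $(\hat e_m(y_m))$ is bounded and that, for every $\rho$, the closed $\rho$-ball about $y_m$ for the metric induced by $\hat e_m$ is compact for large $m$. Then a subsequence converges in the Cheeger–Gromov sense to a tube or to the Gauss lift of a $k$-hypersurface.*

**4.2 - From ends to $k$-hypersurfaces.**

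**Theorem 4.2.1**

*Let $(Y,\phi)$ be non-exceptional, let $H$ be as in Theorem 2.4.1, and suppose that $\Omega_H=Y$. For all $0<k<1$ and $T>\operatorname{arctanh}k$, there is a $k$-hypersurface $e$ solving $(Y,\phi)$ such that $H-T\leqslant h_e\leqslant H$.*

We begin by constructing a smooth barrier. Choose $\operatorname{arctanh}k<t_0<t_1<T$ and $\epsilon>0$. In a chart, (E2) bounds the second derivatives of the $C^1$ function $H$ below by a continuous expression. Mollifying in charts and using a partition of unity, we thus obtain a smooth function $u$ on $E_H$ such that

$$|u-H|+\|du-dH\|<\epsilon\quad\text{and}\quad\mathrm{Hess}(u)\geqslant\tanh(H)(g-dH^2)-\epsilon g.$$

Let $P:=\{u\geqslant t_1\}$ and $\Sigma:=\{u=t_1\}$. For small $\epsilon$,

$$\{H\geqslant T\}\subseteq\mathrm{Int}(P)\subseteq P\subseteq\{H>t_0\},\tag{4.1}$$

each vertical line of $H$ crosses $\Sigma$ exactly once, and all levels of $u$ in $P$ have principal curvatures greater than $k$. In particular, $P$ is complete, and $\Sigma$ is closed in $W$. Being homeomorphic to $Y$, it is connected and non-compact.

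Exhaust $\Sigma$ by compact, connected domains $\Sigma_m$ with smooth boundary. By multijet transversality, we may take these boundaries to be generic. Indeed, pairs of tangent hyperplanes of $\Sigma$ with the same image in $X$ lie in countably many submanifolds of codimension $2d-1$, whilst pairs of boundary points form a manifold of dimension $2d-2$.

Let $Q_m$ and $Z_m$ be obtained by applying Theorem 4.1.1 to $\Sigma_m$. Let $P_m$ be the result of gluing $Q_m$ to $P$ along $\Sigma_m$.

**Lemma 4.2.2**

*$\mathrm{Int}(P_m)$ is an end. It embeds in $W$ by a map which is the identity on $\mathrm{Int}(P)$, and the resulting height function $h_m$ on $W$ satisfies $H-T\leqslant h_m\leqslant H$.*

**Proof:** The manifold $P_m$ is complete, with boundary $Z_m\cup(\Sigma\setminus\Sigma_m)$. Near each boundary point it is the closed exterior of a convex set. At a corner, this set is the intersection of the inner sides of $\Sigma$ and of an extension of $Z_m$.

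Consider a geodesic segment with end-points in $\partial P_m$ and interior in $\mathrm{Int}(P_m)$. It cannot meet $\{u>t_1\}$, for $u$ would then have a local maximum along it, contrary to the strict convexity of the levels. It therefore lies in $Q_m$ and ends on $Z_m$, which contradicts Theorem 4.1.1(3). After attaching a thin open collar to $P_m$, we may thus apply Lemma 2.1.3. It shows that $\mathrm{Int}(P_m)$ is an end, with height function $h_m=\mathrm{dist}(\cdot,\partial P_m)$.

By (4.1), $h_m\geqslant H-T$ on $P$. Descending the vertical lines of $H$ shows that $h_m\leqslant H+\mathrm{Diam}(\Sigma_m)$ on $P$. Since $Q_m$ is compact, the two ends have the same unbounded rays, up to initial segments, and the same pairs of these rays are asymptotic. By (E3) and Lemma 2.3.1(3), this gives a continuous bijection from $\partial_\infty\mathrm{Int}(P_m)$ to $Y$.

Lemma 2.3.2 now provides the embedding. It is the identity on the tail of a vertical line, and hence on the connected set $\mathrm{Int}(P)$. Finally, $h_m\leqslant H$ by maximality. $\square$

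Let $L_m:=\{h_m=1\}$. By the **foot** of a point of $L_m$ we mean the initial point in $\partial P_m$ of its vertical line.

**Lemma 4.2.3**

*Suppose that the points $p_m\in L_m$ converge in $W$, and let $\rho>0$. For large $m$, every point of the closed intrinsic $\rho$-ball about $p_m$ in $L_m$ has its foot in the interior of $Z_m$.*

**Proof:** Otherwise, for infinitely many $m$, one of these feet is a point $x_m$ of $\Sigma\setminus\mathrm{Int}(\Sigma_m)$. The embedding of Lemma 4.2.2 preserves lengths and fixes $\mathrm{Int}(P)$, so the corresponding vertical line starts at $x_m$ in $W$ as well. At time $t$ along it, $H\geqslant h_m=t$ and, by (4.1), $H\geqslant t_0-t$.

Thus $p_m$ is joined to $x_m$ by a path of length at most $\rho+1$ along which $\delta_W\geqslant H\geqslant b:=\min(1,t_0/2)$. The closed $(b/2)$-neighbourhood of a compact subset of $\{\delta_W\geqslant b\}$ is compact, so these paths all lie in one compact set. However, $\Sigma$ is closed in $W$, and so $(x_m)$ leaves every compact set. $\square$

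**Proof of Theorem 4.2.1:** By the Arzelà–Ascoli theorem and Lemma 2.1.2, a subsequence of $(h_m)$ converges to a height function $h$ with $H-T\leqslant h\leqslant H$. By Lemma 2.3.1, $h$ is admissible and $\Omega_h=Y$. We thereby identify the complete level $L:=\{h=1\}$ with $Y$.

Define $\hat e:L\to SX$ by applying the geodesic flow for time $-1$ to $D\psi\cdot\nabla h$. Then $\mathrm{Hor}\circ\hat e=\phi$. Define $\hat e_m:L_m\to SX$ in the same way. At points whose feet lie in the interior of $Z_m$, the map $\hat e_m$ parametrises the Gauss lift of $Z_m$.

Fix $p\in L$, and choose $p_m\in L_m$ converging to $p$. By Lemma 4.2.3 and (J), Theorem 4.1.2 applies to the interiors of the $Z_m$, based at the feet of the $p_m$. Take a small disk about the base point of a limit, flow it for time $1$, project it to $X$, and lift it to $W$ through $p$. The result is a smoothly embedded $d$-disk which is a limit of disks in $L_m$. It is therefore a neighbourhood of $p$ in $L$, and on it $\hat e$ coincides with the limit immersion.

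It follows that $\hat e$ is a smooth immersion. Near each point, it is either the Gauss lift of an ISC hypersurface with $R=k$, or a local diffeomorphism into some $S\Gamma$. By connectedness, the same alternative holds everywhere, with the same $\Gamma$ in the second case. By (J), $\hat e$ is complete. In the second case it would thus cover $S\Gamma$, and $(Y,\phi)$ would have finite type $2$. The first case therefore holds, and $h_e=h$. $\square$

**4.3 - Proofs of the existence theorems.**

**Proof of Theorem 1.1.2:** The implications $(1)\Rightarrow(2)$ and $(3)\Rightarrow(4)$ are trivial, and $(2)\Rightarrow(3)$ was seen in Section 2.1. If (4) holds, then $\Omega_H=Y$ by Lemma 2.3.2 and Theorem 2.4.1, and (1) follows from Theorem 4.2.1. $\square$

By a **ball** in $\partial_\infty X$ we mean the image under $\mathrm{Hor}$ of an open round ball in $S_oX$ of radius less than $\pi$.

**Proof of Theorem 1.1.1:** Suppose that $X$ is convex at infinity. Let $y\in Y$, and choose a section through $y$ over a ball $V$. Choose an open neighbourhood $U$ of $\phi(y)$ such that $\overline U\cap\partial_\infty X\subseteq V$ and $C:=X\setminus U$ is convex. Then $X\setminus C$ is an end. Its ideal boundary $\partial_\infty X\setminus\overline C$ contains $\phi(y)$ and lies in $V$. Condition (4) of Theorem 1.1.2 therefore holds.

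Conversely, let $V$ be a ball about $z$, and let $e$ solve $(V,\mathrm{Id})$. The envelope of this problem is an open subset $W$ of $X$, and $h_e$ extends by zero to a height function on $X$. Its zero set $C_V$ is closed and convex and, by Lemma 2.3.1(1),

$$\overline{C_V}\cap V=\emptyset.\tag{4.2}$$

Each point of $X\setminus C_V\subseteq W$ lies on a geodesic with both end-points in $V$. By (V1), the neighbourhood $\overline X\setminus\overline{C_V}$ of $z$ is thus arbitrarily small when $V$ is. $\square$

**Proof of Theorem 1.2.1:** Condition (1.3) forces $\tilde G$ to be finite. Existence thus follows from Lemma 3.3.1 and Theorem 1.1.1. The remaining assertions are Corollary 3.4.2. $\square$

**Corollary 4.3.1**

*Suppose that $X$ has moderate curvature growth, let $(Y,\phi)$ be non-exceptional, and let $e_k$ be the $k$-hypersurface solving it. Then*

$$H-\operatorname{arctanh}k\leqslant h_{e_k}\leqslant H.\tag{4.3}$$

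*The union of the ends of the $e_k$ is thus $E_H$, and contains every end whose ideal boundary embeds in $(Y,\phi)$.*

**Proof:** By uniqueness, we may let $T$ decrease to $\operatorname{arctanh}k$ in Theorem 4.2.1. The last assertion follows from Lemma 2.3.2 and the definition of $H$. $\square$

**4.4 - Dynamical stability.** In this section, $X$ and $X'$ have moderate curvature growth, and we identify their ideal boundaries by $\iota$. Each problem of finite type $2$ arises from exactly one tube. By Theorem 1.2.1, $\Psi$ is therefore a well-defined bijection preserving leaves and tubes. For a ball $V$, we continue to write $C_V$ for the convex set bounded by the solution of $(V,\mathrm{Id})$.

**Lemma 4.4.1**

*Let $(Y,\hat e,y)\in\overline{\mathcal S}_k(X)$. If $\mathrm{Hor}\circ\hat e$ has a section through $y$ over the ball $V$, then the ray $\gamma:=\gamma_{\hat e(y)}|_{[0,\infty[}$ meets $C_V$.*

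**Proof:** For a tube about $\Gamma$, both end-points of $\Gamma$ lie outside $V$, and so $\Gamma\subseteq C_V$ by Lemma 2.2.1(3). Otherwise, by Lemma 2.3.2 and Corollary 3.4.2, the section gives an embedding $j:X\setminus C_V\to E_{h_e}$. If $\gamma$ missed $C_V$, then $j\circ\gamma$ would converge to $y$, and so would be the vertical line of $h_e$ with this limit. This would give $h_e(j\gamma(0))=0$, which is impossible. $\square$

**Lemma 4.4.2**

*Let $(Y_m,\hat e'_m,y_m)=\Psi(Y_m,\hat e_m,y_m)$. If $(e_m(y_m))$ is bounded, then so is $(e'_m(y_m))$.*

**Proof:** Suppose not. We may assume that $\hat e_m(y_m)\to\xi$ and that $e'_m(y_m)\to b\in\partial_\infty X'$. Let $z:=\mathrm{Hor}(\xi)$. As in Lemma 2.3.2, the end of $\hat e_m$ provides a section through $y_m$ over $D(\dot\gamma_{\hat e_m(y_m)}(1))$, and likewise for $\hat e'_m$.

The hemispheres coming from $X$ eventually contain a fixed ball about $z$. Lemma 4.4.1, applied in $X'$, together with (4.2) and (V1), then shows that $b\neq z$. By (V2), the hemispheres coming from $X'$ therefore eventually contain any given compact subset of $\partial_\infty X\setminus\{b\}$.

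Exhaust $\partial_\infty X\setminus\{b\}$ by an increasing sequence of relatively compact balls $V_j$ containing $z$. For each $j$, Lemma 4.4.1 now applies in $X$ for large $m$. Passing to the limit, and using (4.2), we see that $\gamma_\xi([0,\infty[)$ meets $C_{V_j}$ in a non-empty compact set.

By Corollary 3.4.2, the sets $C_{V_j}$ decrease. Their intersection $C$ is thus non-empty. It accumulates at no ideal point other than $b$, and it has curvature at most $k$ by Lemma 3.2.1. Now apply Theorem 3.4.1 to the problem $\partial_\infty X\setminus\{b\}$, whose envelope is $X$. It shows that $C$ lies in every complete geodesic ending at $b$. Since distinct such geodesics are disjoint, we have a contradiction. $\square$

**Proof of Theorem 1.2.4:** By symmetry, it suffices to prove continuity of $\Psi$. Let $(Y_m,\hat e_m,y_m)$ converge to $(Y,\hat e,y)$. By Lemma 4.4.2 and Theorem 4.1.2, every subsequence of the images has a further subsequence converging to some $(Y',\hat e',y')$. We must identify this limit.

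Let $\phi_m:=\mathrm{Hor}\circ\hat e_m$, and let $\ell_m$ and $\ell'_m$ be the distances induced on $Y_m$ by $\hat e_m$ and $\hat e'_m$. We claim that if $(e_m(p_m))$ is bounded and $\ell_m(p_m,q_m)\to0$, then $\ell'_m(p_m,q_m)\to0$.

Indeed, $p_m$ and $q_m$ are joined by paths whose images under $\phi_m$ have diameters tending to $0$. By Lemma 4.4.2 and Theorem 4.1.2, we may suppose that $(Y_m,\hat e'_m,p_m)$ converges. The composition of the limit immersion with $\mathrm{Hor}$ is injective near the base point. Hence, for each small $\epsilon$, the image under $\phi_m$ of the $\ell'_m$-sphere of radius $\epsilon$ about $p_m$ stays away from $\phi_m(p_m)$. For large $m$ the paths do not reach this sphere, and the claim follows.

The same holds with $X$ and $X'$ exchanged. The identity maps $(Y_m,\ell_m)\to(Y_m,\ell'_m)$ and their inverses are thus uniformly equicontinuous on balls of bounded radius about $y_m$. Since these are length spaces, they send such balls into balls of bounded radius. By the Arzelà–Ascoli theorem, they subconverge to mutually inverse homeomorphisms between $(Y,y)$ and $(Y',y')$ which intertwine $\mathrm{Hor}\circ\hat e$ and $\mathrm{Hor}\circ\hat e'$. By uniqueness, $(Y',\hat e',y')=\Psi(Y,\hat e,y)$. $\square$

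## 5 - Sharpness.

**5.1 - Too many solutions.** We prove Theorem 1.2.2(1) and (2) together. Let $\kappa:[0,\infty[\to[0,\infty[$ be smooth and non-decreasing, and let $f$ solve $f''=\kappa^2f$ with $f(0)=0$ and $f'(0)=1$. Let $X:=\mathbb R\times\mathbb R^d$ carry the metric

$$dt^2+w(t)^2\big(d\rho^2+f(\rho)^2g_{\mathbb S^{d-1}}\big).\tag{5.1}$$

We consider two cases.

(a) $w=\cosh$. Here $\kappa=1$ near $0$, $\kappa\leqslant\min(G,1+\rho^2)$ and $\int d\rho/\kappa<\infty$. Such a $\kappa$ exists whenever $\int dr/G<\infty$.

(b) $w=\exp$. Here $\kappa=0$ near $0$, and $\kappa=\rho^2$ for large $\rho$.

The curvature operator has eigenvalues $-1$ and $(K-w'^2)/w^2$, where $K$ is $-\kappa^2$ or $(1-f'^2)/f^2$ (see [4]). In case (a), integrating $(f'^2)'=\kappa^2(f^2)'$ gives $-\kappa^2\leqslant K\leqslant-1$. Since $\rho\leqslant r$, (1.2) holds, and $X$ is convex at infinity by Lemma 3.3.1. In case (b), $K\leqslant0$, so that $\mathrm{sec}\leqslant-1$. In both cases, $X$ is hyperbolic near the axis $\rho=0$.

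The positive function $q:=f'/f$ satisfies $q'+q^2=\kappa^2$. Hence $q(\rho+1)\geqslant\kappa(\rho)\tanh\kappa(\rho)$, and

$$\int_0^\infty\frac{d\rho}{q}<\infty.\tag{5.2}$$

Consider a graph $t=u(\rho)$ with its upward normal. Let $\tan\alpha:=u'/w$, and let a dot denote differentiation by arc length along the profile curve. The principal curvatures are

$$\lambda_1=\frac{w'}w\cos\alpha-\dot\alpha,\qquad\lambda_2=\dots=\lambda_d=\frac{w'\cos\alpha-q\sin\alpha}{w}.\tag{5.3}$$

By (1.1), the equation $R=k$ reads $\lambda_1=\Lambda(\lambda_2)$, where $\Lambda:]\lambda_*,\infty[\to]0,\infty[$ is a decreasing diffeomorphism, $\lambda_*\geqslant0$, and $\Lambda(k)=k$.

Choose $t_0$ with $w'(t_0)/w(t_0)>k$. Start with the umbilic cap of principal curvatures $k$ meeting the axis orthogonally at $t_0$, and continue it by this differential equation. Initially $\alpha$ becomes positive. It remains so, since $\dot\alpha=w'/w-\Lambda(w'/w)>0$ whenever $\alpha=0$ and $t\geqslant t_0$. As $\lambda_2>0$, we obtain

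$$0<u'<w(u)w'(u)/q.\tag{5.4}$$

The solution continues for as long as $u$ and $\rho$ stay bounded. Indeed, $\alpha$ then stays away from $\pi/2$ and, away from the axis,

$$\dot\lambda_2=\Lambda(\lambda_2)\,\frac{w'\sin\alpha+q\cos\alpha}{w}+O(1),$$

which keeps $\lambda_2$ away from $\lambda_*$.

In case (a), (5.4) gives $(\log\tanh u)'<1/q$. Choose $\rho_1$ with $\int_{\rho_1}^\infty d\rho/q<|\log k|/3$. As $t_0$ decreases to $\operatorname{arctanh}k$, the solution converges on $[0,\rho_1]$ to the constant solution $\operatorname{arctanh}k$. For an interval of values of $t_0$, we thus have $\tanh u(\rho_1)<k^{2/3}$, and hence $\tanh u<k^{1/3}$ everywhere.

In case (b), (5.4) gives $(e^{-2u})'>-2/q$. Thus $u$ is bounded whenever $e^{-2t_0}>2\int_0^\infty d\rho/q$.

In each case we obtain a continuum of bounded entire graphs. Each is a complete $k$-hypersurface, and bounds a convex set $\{t\leqslant u\}$ lying at finite Hausdorff distance from $\{t\leqslant0\}$. They therefore all solve the same problem $(Y,\mathrm{Id})$, where $Y:=\partial_\infty X\setminus\overline{\{t\leqslant0\}}$.

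In case (a), the complement of $Y$ contains the backward end-points of all the $t$-lines, which are distinct, so the problem is not exceptional. In case (b), $\{t\leqslant0\}$ is a horoball, so the problem has finite type $1$. This proves Theorem 1.2.2(1) and (2). $\square$

**5.2 - Too few solutions.** Like Borbély's example [5], our last example is a warped product over the hyperbolic plane. Let $\rho$ be the distance to the origin $0$ of $\mathbb H^2$.

**Lemma 5.2.1**

*There exist $G$ with $\int_0^\infty dr/G=\infty$ and a smooth function $f\geqslant\cosh\rho$ on $\mathbb H^2$, equal to $\cosh\rho$ near $0$, such that*

$$fg\leqslant\mathrm{Hess}(f)\leqslant G(\rho)^2fg,\qquad f^2\leqslant1+\|\nabla f\|^2\leqslant G(\rho)^2f^2,\tag{5.5}$$

*and such that every non-constant gradient line of $f$ accumulates at more than one ideal point.*

**Proof:** Let $\chi(s):=e^{2s-1/s}$ for $s>0$, and $\chi(s):=0$ otherwise. Then $\chi''$ and $\chi'\tanh s$ both lie between $\chi$ and a constant multiple of $1+\chi$. When $s$ is the signed distance to a geodesic, these two quantities are the eigenvalues of $\mathrm{Hess}(\chi\circ s)$.

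Set $f_0:=\cosh\rho$, $G_0:=1$, $\rho_0:=0$ and $\rho_1:=1$. Suppose that $f_{n-1}$ and $\rho_n$ have been chosen. Consider the geodesic tangent to the circle $\{\rho=\rho_n\}$ at polar angle $\vartheta$. Let $s_\vartheta$ be the signed distance to it, negative at $0$. Give the coordinates $(\vartheta,v)$ to the point lying on it at distance $v>0$ clockwise from the point of tangency.

These are coordinates on the exterior of the circle, and $\vartheta$ differs from the polar angle by at most $1/\sinh\rho_n$. At the point $(\vartheta,v)$, the vector $\nabla s_\vartheta$ is a positive multiple of $\partial_\vartheta+\sinh(\rho_n)\partial_v$. Moreover, the angles $\omega$ for which $s_\omega$ is positive at this point form an arc $]\vartheta-\beta,\vartheta[$, where $0<\beta<\pi$. Define

$$f_n:=f_{n-1}+\int_{n-3/2}^{n+3/2}e^{\lambda(\omega-n+2)}\chi(s_\omega)\,d\omega,\qquad K_n:=\{|\vartheta-n|\leqslant1,\ 1\leqslant v\leqslant1+4\sinh\rho_n\}.$$

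As $\lambda\to\infty$, the measures $e^{\lambda(\omega-n+2)}\chi'(s_\omega)d\omega$ have mass tending to infinity and concentrate at $\omega=\vartheta$, uniformly over the compact set $K_n$. The direction of $\nabla f_n$ thus converges there to that of $\nabla s_\vartheta$. Fix $\lambda$ so large that, along the gradient lines of $f_n$ in $K_n$,

$$d\vartheta\geqslant\frac{dv}{2\sinh\rho_n}>0.\tag{5.6}$$

By the properties of $\chi$, we have $f_ng\leqslant\mathrm{Hess}(f_n)\leqslant G_n^2f_ng$ for some constant $G_n\geqslant G_{n-1}$. Integrating along gradient lines from $0$ gives $f_n^2\leqslant1+\|\nabla f_n\|^2\leqslant G_n^2f_n^2$. Choose $\rho_{n+1}\geqslant\rho_n+G_n$ with $K_n\subseteq\{\rho<\rho_{n+1}\}$.

The limit $f$ equals $f_n$ on $\{\rho\leqslant\rho_{n+1}\}$. Setting $G:=G_n$ on $[\rho_n,\rho_{n+1}[$, we obtain (5.5) and $\int dr/G=\infty$.

The only critical point of $f$ is $0$, so every other gradient line leaves all compact sets. Suppose that its polar angle converged. As the positive integers are dense modulo $2\pi$, there would be arbitrarily large $n$ for which the line satisfies $|\vartheta-n|<1$ throughout $\{\rho>\rho_n\}$. However, by (5.6), $\vartheta$ would then increase by at least $2$ as the line crosses $K_n$. $\square$

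**Proof of Theorem 1.2.2(3):** Let $X:=\mathbb H^2\times\mathbb H^{d-1}$, where $\mathbb H^1=\mathbb R$, with the metric $g_{\mathbb H^2}+f^2g_{\mathbb H^{d-1}}$ and the base point $o:=(0,0)$. The eigenvalues of its curvature operator are $-1$, those of $-\mathrm{Hess}(f)/f$ and, if $d\geqslant3$, $-(1+\|\nabla f\|^2)/f^2$. By (5.5), $X$ satisfies (1.2).

Identify $\mathbb H^2$ with the totally geodesic plane $\mathbb H^2\times\{0\}$. Let $c$ be a non-constant gradient line of $f$, parametrised by arc length, and let $z_1\neq z_2$ be ideal points at which it accumulates. Choose $t_i\to\infty$ with $c(t_i)\to z_1$, and let $S:=\{c(t_i)\ |\ i\in\mathbb N\}\times\mathbb H^{d-1}$.

We first show that $z_2\notin\overline S$. Suppose that points $(x_j,y_j)\in S$ converge to $z_2$. Along the unit speed geodesic from $o$ to $(x_j,y_j)$, the quantity $\mu_j:=f^2\|\dot y\|$ is constant, and $\mu_j\to0$. By (5.5), $\ddot f\geqslant(1-\mu_j^2)f$ along this geodesic. For large $j$, we thus have $f\geqslant\cosh(t/2)$ along it, and so $\mathrm{dist}(0,y_j)\leqslant2\mu_j\leqslant2$.

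The geodesic therefore has length at most $\rho(x_j)+2$. So does its projection to $\mathbb H^2$, which joins $0$ to $x_j$ and follows the ray towards $z_2$ for longer and longer times. This forces $x_j\to z_2$, contrary to the choice of $S$.

We now show that $z_2\in\overline{\mathrm{Conv}(S)}$. The distance $h$ to this hull is convex and, by symmetry, depends only on the first factor. A unit speed geodesic initially tangent to the second factor satisfies $\dot x(0)=0$ and $\ddot x(0)=\nabla f/f$. Convexity thus gives $\langle\nabla h,\nabla f\rangle\geqslant0$ wherever $h>0$. Hence $h\circ c$ is non-decreasing. It vanishes at every $t_i$, and so vanishes identically.

Every convex set containing $S$ therefore accumulates at $z_2$, although $S$ does not. It follows that $X$ is not convex at infinity. $\square$

## A - Bibliography.

[1] Ancona A., Convexity at infinity and Brownian motion on manifolds with unbounded negative curvature, *Rev. Mat. Iberoam.*, **10**, no. 1, (1994), 189–220

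[2] Anderson M. T., The Dirichlet problem at infinity for manifolds of negative curvature, *J. Diff. Geom.*, **18**, (1983), 701–721

[3] Ballmann W., Gromov M., Schroeder V., *Manifolds of Nonpositive Curvature*, Birkhäuser, (1985)

[4] Bishop R. L., O'Neill B., Manifolds of negative curvature, *Trans. Amer. Math. Soc.*, **145**, (1969), 1–49

[5] Borbély A., The nonsolvability of the Dirichlet problem on negatively curved manifolds, *Diff. Geom. Appl.*, **8**, (1998), 217–237

[6] Casteras J.-B., Holopainen I., Ripoll J. B., Convexity at infinity in Cartan–Hadamard manifolds and applications to the asymptotic Dirichlet and Plateau problems, arXiv:1507.07311

[7] Kulkarni R. S., Pinkall U., A canonical metric for Möbius structures and its applications, *Math. Z.*, **216**, no. 1, (1994), 89–129

[8] Labourie F., Problèmes de Monge–Ampère, courbes holomorphes et laminations, *Geom. Funct. Anal.*, **7**, (1997), 496–534

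[9] Labourie F., Un lemme de Morse pour les surfaces convexes, *Invent. Math.*, **141**, no. 2, (2000), 239–297

[10] Omori H., Isometric immersions of Riemannian manifolds, *J. Math. Soc. Japan*, **19**, no. 2, (1967), 205–214

[11] Pigola S., Rigoli M., Setti A. G., Maximum principles on Riemannian manifolds and applications, *Mem. Amer. Math. Soc.*, **174**, no. 822, (2005)

[12] Ripoll J., Telichevesky M., Regularity at infinity of Hadamard manifolds with respect to some elliptic operators and applications to asymptotic Dirichlet problems, arXiv:1301.0444

[13] Rosenberg H., Spruck J., On the existence of convex hypersurfaces of constant Gauss curvature in hyperbolic space, *J. Diff. Geom.*, **40**, no. 2, (1994), 379–409

[14] Smith G., Moduli of flat conformal structures of hyperbolic type, *Geom. Dedicata*, **154**, no. 1, (2011), 47–80

[15] Smith G., Special Lagrangian curvature, *Math. Ann.*, **355**, no. 1, (2013), 57–95

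[16] Smith G., The Plateau problem for convex curvature functions, *Ann. Inst. Fourier*, **70**, no. 1, (2020), 1–66

[17] Smith G., On the asymptotic Plateau problem in Cartan–Hadamard manifolds, arXiv:2107.14670

[18] White B., Controlling area blow-up in minimal or bounded mean curvature varieties, *J. Diff. Geom.*, **102**, no. 3, (2016), 501–535
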